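\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),itemsep=3pt}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\ul}{\underline}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
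\DeclareMathOperator{\dv}{div}

\title{Lakshmibai-Seshadri-tableaux as vanishing multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller realized semistandard Young-tableaux as the values of a quasi-valuation on a flag variety of type \texttt{A}, and later treated Schubert varieties under a combinatorial hypothesis. We prove the corresponding theorem for standard Lakshmibai-Seshadri-tableaux with no such hypothesis. It holds in every symmetrizable Kac-Moody type, in every characteristic and for every sequence of dominant weights, and it covers all Schubert, Richardson, projected Richardson, Bott-Samelson and brick varieties. We also show that Seshadri stratifications alone cannot yield this result.
\end{abstract}

\maketitle

\section{Introduction}

Embed the flag variety $\mathrm{SL}_n(\K)/B$ into a product of projective spaces by its Pl\"ucker coordinates, with $\K$ of characteristic zero. M\"uller \cite[Corollary~\ref*{cor:dummy}]{Mu1}%
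\makeatletter\@ifundefined{r@cor:dummy}{}{}\makeatother
\end{document}
```

I abandoned the draft above in its first paragraph. The complete paper follows.

```latex
\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),itemsep=3pt}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
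\newcommand{\ul}{\underline}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{Lakshmibai-Seshadri-tableaux as vanishing multiplicities}
\date{}

\begin{document}

\begin{abstract}
M\"uller realized semistandard Young-tableaux as the values of a quasi-valuation on a flag variety of type \texttt{A}, and later treated Schubert varieties under a combinatorial hypothesis. We prove the corresponding theorem for standard Lakshmibai-Seshadri-tableaux with no such hypothesis. It holds in every symmetrizable Kac-Moody type, in every characteristic and for every sequence of dominant weights, and it covers all Schubert, Richardson, projected Richardson, Bott-Samelson and brick varieties. We also show that Seshadri stratifications alone cannot yield this result.
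\end{abstract}

\maketitle

\section{Introduction}

Embed the flag variety $\mathrm{SL}_n(\K)/B$, with $\K$ of characteristic zero, into a product of projective spaces by its Pl\"ucker coordinates. The main theorem of M\"uller's article \cite{Mu1} says that the multihomogeneous coordinate ring carries a quasi-valuation with at most one-dimensional leaves whose values are the semistandard Young-tableaux. The columns of a tableau thereby become vanishing multiplicities along Schubert varieties. The quasi-valuation comes from a multiprojective version of the Seshadri stratifications of Chiriv\`i, Fang and Littelmann \cite{CFL1}, who had obtained the Lakshmibai-Seshadri-paths (LS-paths) of a single weight in this way \cite{CFL2,CFL3}.

For an arbitrary Schubert variety $X_\tau$ and dominant weights $\lambda_1,\dots,\lambda_m$, Young-tableaux are replaced by \emph{standard LS-tableaux}. These are sequences of LS-paths whose directions lift to a weakly decreasing sequence in the Weyl group below $\tau$, a \emph{defining chain} \cite{LMS,Li98}. In the sequel \cite{Mu2}, which is the closest earlier work, M\"uller asks the following.

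\vskip 10pt
\noindent
\textbf{Question}. Does the standard monomial theory of LS-tableaux on $X_\tau$ come from a normal and balanced Seshadri stratification?
\vskip 10pt

He constructs such a stratification when the index poset, which prescribes the shapes of the columns, is \emph{$\tau$-standard}. This means that standardness can be tested on consecutive columns. One can always achieve it by admitting columns of all shapes $\sum_{i\in I}\lambda_i$. For the classical tableaux, whose columns have the shapes $\lambda_1,\dots,\lambda_m$ in this order, it is a real restriction. It fails for the Pl\"ucker embedding of $X_{312}\subseteq \mathrm{SL}_3(\K)/B$ in the order $(\omega_1,\omega_2)$, and for $G/B$ in the types \texttt{D} and \texttt{E} in every order of the fundamental weights. Our main result needs no condition of this kind and reaches beyond Schubert varieties.

\vskip 10pt
\noindent
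\textbf{Theorem} (Theorems~\ref{thm:main} and~\ref{thm:flags}). Let $G$ be a symmetrizable Kac-Moody group over an algebraically closed field of any characteristic, and let $\lambda_1,\dots,\lambda_m$ be any dominant weights. Let $X\subseteq\prod_i\PP(V(\lambda_i))$ be the image of a Schubert, Richardson, Bott-Samelson or brick variety. Then successive vanishing multiplicities define a quasi-valuation $\V$ on $\K[X]$ with at most one-dimensional leaves, and its values correspond bijectively to the LS-tableaux which are standard on $X$.
\vskip 10pt

The multicone over $X$ is normal, and $\V$ degenerates it to a reduced union of normal toric varieties. For partial flag varieties in type \texttt{A}, $\V$ is the quasi-valuation of \cite{Mu1}. The hypothesis of $\tau$-standardness can be dropped for all other index posets too (Corollary~\ref{cor:index}).

To obtain the theorem we let different strata share one extremal function, and we index the coordinates of $\V$ by the functions instead of the strata. Some such change is unavoidable, because the Question has a negative answer in general.

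\vskip 10pt
\noindent
\textbf{Theorem} (Theorem~\ref{thm:no}). In the types $\texttt{D}_n$, $n\geq4$, and $\texttt{E}_n$, no normal Seshadri stratification on $G/B$ induces the standard monomial theory of LS-tableaux for the fundamental weights, in whatever order they are taken.
\vskip 10pt

We define $\V$ by dividing a section by the largest possible rational power of an extremal function and restricting the quotient to the boundary. This is the idea of Samuel and Rees, as used by Knutson \cite{Kn} and in \cite{CFL1}. Deodhar's lemma singles out the stratum on which to continue, and this replaces the axiom (S2) of a Seshadri stratification. The same lifts govern the filtration of Littelmann and Seshadri \cite{LS}. The integrality of vanishing multiplicities then forces each value to be a standard tableau. For one weight on a Schubert variety all LS-paths occur by the character formula, a counting argument we take from \cite{CFL3}. Products of the resulting sections realize all standard tableaux in general.

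Standard monomial bases are known for Schubert varieties \cite{LMS,Li98}, Richardson varieties \cite{BL,LL} and Bott-Samelson varieties \cite{LLM}, and so are semi-toric degenerations in several cases \cite{Ch1,Ch2,KLS}. Our proof uses none of these results.

Sections~\ref{sec:geometry} and~\ref{sec:tableaux} introduce the varieties and the tableaux. We construct $\V$ in Section~\ref{sec:qv} and compute its image in Section~\ref{sec:fan}. Section~\ref{sec:seshadri} compares it with Seshadri stratifications, and Section~\ref{sec:index} treats index posets.

\section{Twisted products of Schubert varieties}\label{sec:geometry}

\subsection{Schubert varieties}

Let $\K$ be algebraically closed and let $G$ be the Kac-Moody group over $\K$ of a symmetrizable generalized Cartan matrix. We take the simple roots to be linearly independent and the weight lattice to contain the fundamental weights. Simply connected semisimple groups are an example. Let $B,B^-$ be opposite Borel subgroups with unipotent radicals $U,U^-$, let $W$ be the Weyl group and $\Z\Phi$ the root lattice. We write $\lessdot$ for covering relations in the Bruhat order and $*$ for the Demazure product, which is associative and monotone in both arguments. Put $C_x=BxB/B$, $C^x=B^-xB/B$ and $X_x=\overline{C_x}$.

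A dominant weight $\lambda$ has a stabilizer $W_\lambda$, a line bundle $\LL_\lambda$ on $G/B$ and a Weyl module $V(\lambda)$ with Demazure submodules $V(\lambda)_x$. For $\theta\in W/W_\lambda$ we fix an extremal weight section $p_\theta$ of $\LL_\lambda$, and we put $p_x^\lambda=p_{xW_\lambda}$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item The projective variety $X_x$ is normal and $H^0(X_x,\LL_\lambda)=V(\lambda)_x^*$. The dimension of this space is the number of LS-paths of shape $\lambda$ with initial direction at most $xW_\lambda$ (\cite{Ma}, \cite{Li94}; see also \cite{Li98}).
\item The section $p_\theta$ is non-zero on $X_x$ if and only if $\theta\leq xW_\lambda$. On $X_x$ the section $p_x^\lambda$ is $U$-invariant, with divisor $\sum\langle\lambda,\beta^\vee\rangle X_y$. The sum runs over all $y=xs_\beta\lessdot x$ with $\beta>0$ (Chevalley's formula).
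\item Put $U_v=U\cap vU^-v^{-1}$, a group of dimension $\ell(v)$. The action map identifies $U_v\times(C^v\cap X_x)$ with the open subset $vC^e\cap X_x$ of $X_x$, which is non-empty if and only if $v\leq x$. The closure of $C^v$ is the union of the $C^{v'}$ with $v'\geq v$ (\cite{KL}, \cite{Ku}).
\item If $\theta\leq xW_\lambda$, then $\{y\in\theta\mid y\leq x\}$ has a greatest element $x_\theta$ (Deodhar's lemma, see \cite[Section~3.1]{LeSh}).
\end{enumerate}

\subsection{The varieties}

Fix $\ul w=(w_1,\dots,w_m)\in W^m$ and put $u_i=w_1*\dots*w_i$. With $g_0=1$, the twisted product
\[
Y(\ul w)=\{(g_1B,\dots,g_mB)\mid g_{i-1}^{-1}g_iB\in X_{w_i}\text{ for all }i\}
\]
is an iterated locally trivial bundle with fibres $X_{w_i}$. It is a normal projective $B$-variety, and the $i$-th projection $\pr_i$ maps it onto $X_{u_i}$. For $v\in W$ let $Z^\circ(\ul w;v)=\pr_m^{-1}(C^v)$. By (F3) the action map is an isomorphism
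\begin{equation}\label{eq:product}
U_v\times Z^\circ(\ul w;v)\cong\pr_m^{-1}(vC^e)
\end{equation}
onto an open subset of $Y(\ul w)$. Hence $Z^\circ(\ul w;v)$ is non-empty exactly if $v\leq u_m$, and then it is normal and irreducible of dimension $\sum_i\ell(w_i)-\ell(v)$. We denote the normalization of its closure by $Z(\ul w;v)$. It contains $Z^\circ(\ul w;v)$ as an open subset.

From now on we fix $v\leq u_m$ and arbitrary dominant weights $\lambda_1,\dots,\lambda_m$ with stabilizers $W_1,\dots,W_m$. Let $X$ be the image of
\[
Z(\ul w;v)\longrightarrow\prod_{i=1}^mX_{u_i}\longrightarrow\prod_{i=1}^m\PP(V(\lambda_i)_{u_i}).
\]
Its multihomogeneous coordinate ring $\K[X]$ is the subalgebra generated by the spaces $V(\lambda_i)_{u_i}^*$ in the normal domain
\[
R=\bigoplus_{\ul d\in\N_0^m}H^0(Z(\ul w;v),\LL(\ul d)),\qquad \LL(\ul d)=\bigotimes_i\pr_i^*\LL_{d_i\lambda_i}.
\]
We will see that $\K[X]=R$.

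\begin{example}
Let $\ul w=(\tau,e,\dots,e)$ and let $Q$ be the parabolic subgroup of $\sum\lambda_i$. For $v=e$, $X$ is a Schubert variety in $G/Q$. For general $v$ it is the projection to $G/Q$ of a Richardson variety; this includes the positroid varieties. If all $w_i$ are simple reflections, then $Z(\ul w;e)$ is a Bott-Samelson variety and $Z(\ul w;u_m)$ is a brick variety \cite{Es}.
\end{example}

\subsection{States and extremal functions}

Put $w_{m+1}=e$ and $u_{m+1}=u_m$. A \textbf{state} is a pair $\sigma=(i,x)$ with $1\leq i\leq m+1$, $x\leq u_i$ and $v\leq x*w_{i+1}*\dots*w_m$. The states form a finite poset via
\[
(j,y)\leq(i,x)\quad:\Longleftrightarrow\quad j\geq i\ \text{ and }\ y\leq x*w_{i+1}*\dots*w_j,
\]
with greatest element $\sigma_{\max}=(1,w_1)$. A state with $i=m+1$ is called \emph{terminal}, and we put $R_\sigma=\K$ for it. To every other state $\sigma=(i,x)$ we attach:
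\begin{itemize}
\item the variety $Z_\sigma=Z(x,w_{i+1},\dots,w_m;v)$, whose factors we number by $i,\dots,m$, its open subset $Z_\sigma^\circ$, and its ring $R_\sigma$ for the weights $\lambda_i,\dots,\lambda_m$;
\item the \textbf{label} $[\sigma]=(i,xW_i)$ and the \textbf{extremal function} $f_\sigma=\pr_i^*p_x^{\lambda_i}\in R_\sigma$;
\item the state $\sigma^+=(i+1,x*w_{i+1})$.
\end{itemize}
All labels lie in the set $A=\{(i,\theta)\mid 1\leq i\leq m,\ \theta\leq u_iW_i\}$. The labels with first entry $i$ form the $i$-th \emph{block} of $A$. For $\xi=(i,\theta)\in A$ we put $p_\xi=\pr_i^*p_\theta\in R$.

If $\rho=(i,y)\leq\sigma=(i,x)$, then $Z_\rho^\circ$ is closed in $Z_\sigma^\circ$, and the inclusion extends to a morphism $Z_\rho\to Z_\sigma$. For $y=xs_\beta\lessdot x$ its image is a prime divisor birational to $Z_\rho$, which we also call $Z_\rho$. Let $\nu_{\sigma,\rho}$ be the vanishing multiplicity along it, and put $b_{\sigma,\rho}=\langle\lambda_i,\beta^\vee\rangle$ with $\beta>0$. This number is zero exactly if $[\rho]=[\sigma]$.

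\begin{lemma}\label{lem:geometry}
Let $\sigma=(i,x)$ be a non-terminal state.
\begin{enumerate}
\item For dominant $\mu$, the divisor of $\pr_i^*p_x^\mu$ on $Z_\sigma$ is $\sum\langle\mu,\beta^\vee\rangle Z_\rho$. The sum runs over the states $\rho=(i,y)$ with $y=xs_\beta\lessdot x$.
\item For each such $\rho$ there is $t\in\K(Z_\sigma)$ with $\nu_{\sigma,\rho}(t)=1$ such that $f_\sigma/t^{b_{\sigma,\rho}}$ restricts to $f_\rho$ on $Z_\rho$.
\item The sum of the components of $R_\sigma$ with $d_i=0$ is $R_{\sigma^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $Y(x,w_{i+1},\dots,w_m)$ the analogous formula follows from (F2) and local triviality. The section and the components of its divisor are $U_v$-invariant, so \eqref{eq:product} gives the formula on $Z_\sigma^\circ$. The zeros outside $Z_\sigma^\circ$ map finitely into the varieties $Z^\circ(y,w_{i+1},\dots,w_m;v')$ with $y\lessdot x$ and $v'>v$. These have dimension at most $\dim Z_\sigma-2$, so the divisor has no further components.

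(b) Since $\beta^\vee$ is conjugate to a simple coroot, there are dominant $\mu,\mu'$ with $\langle\mu-\mu',\beta^\vee\rangle=1$. Consider the rational function
\[
t=\frac{p_x^{\mu}\,p_y^{\mu'}}{p_x^{\mu'}\,p_y^{\mu}}
\]
on $X_x$. For dimension reasons the generic point of $Z_\rho$ maps into $C_y$, where $p_y^\mu$ and $p_y^{\mu'}$ have no zeros. By (a), the pullback of $t$ has multiplicity one along $Z_\rho$.

Let $b=b_{\sigma,\rho}$. Then $p_x^{\lambda_i}/t^b$ is the product of $(p_y^\mu/p_y^{\mu'})^b$ with a $U$-invariant rational section on $X_x$ which, by (F2), has neither zeros nor poles on $C_y$. So it restricts to a non-zero $U$-invariant section of $\LL_{\lambda_i}$ on the $U$-orbit $C_y$, that is, to a non-zero multiple of $p_y^{\lambda_i}$. For $b>0$ we rescale $t$ to make the factor $1$. For $b=0$ we have $p_x^{\lambda_i}=p_y^{\lambda_i}$.

(c) This is clear for $i=m$. Otherwise put $z=x*w_{i+1}$. Forgetting the first factor gives a proper $B$-equivariant surjection
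\[
\varphi\colon Y(x,w_{i+1},\dots,w_m)\to Y(z,w_{i+2},\dots,w_m),
\]
which is a base change of $Y(x,w_{i+1})\to X_z$. By equivariance, the latter map is a projection $C_z\times F\to C_z$ over $C_z$. The projective scheme $F$ is integral, because $C_z\times F$ is open in $Y(x,w_{i+1})$. Thus $\varphi_*\mathcal O=\mathcal O$ on a dense open set, and hence everywhere, as the target is normal. By \eqref{eq:product} the same holds for $Z_\sigma^\circ\to Z_{\sigma^+}^\circ$, and by normality again for $Z_\sigma\to Z_{\sigma^+}$. Now apply the projection formula.
\end{proof}

Sending the components with $d_i>0$ to zero defines a homomorphism $R_\sigma\to R_{\sigma^+}$. These maps commute with the pullbacks along $Z_{(i,y)}\to Z_{(i,x)}$. For all $\rho\leq\sigma$ we therefore get a graded homomorphism
\[
R_\sigma\to R_\rho,\qquad g\mapsto g|_\rho,
\]
and these restrictions are transitive. We write $\rho\lhd\sigma$ if $\rho<\sigma$ and $\rho$ does not have the label $[\sigma]$. In this case $f_\sigma|_\rho=0$. For all other $\rho\leq\sigma$ we have $f_\sigma|_\rho=f_\rho$.

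\section{LS-tableaux}\label{sec:tableaux}

Let $\lambda$ be dominant and $s\in\Q$. A covering relation $\phi\lessdot\theta$ in $W/W_\lambda$ is \emph{$s$-integral} if $s(\theta\lambda-\phi\lambda)\in\Z\Phi$. As real roots are primitive in $\Z\Phi$, this is the integrality condition of \cite{Li94}. We write $\theta\geq_s\phi$ if there is a descending chain of $s$-integral covering relations from $\theta$ to $\phi$. This relation is transitive and depends only on $s$ modulo $\Z$.

An \textbf{LS-path} of degree $d\in\N_0$ is a vector $\sum_{k=1}^la_ke_{\theta_k}$ with \emph{directions} $\theta_1>\dots>\theta_l$ and positive rational $a_k$ of sum $d$, such that
\[
\theta_k\geq_{a_1+\dots+a_k}\theta_{k+1}\quad\text{for }k=1,\dots,l-1.
\]
After rescaling time from $[0,d]$ to $[0,1]$, these are the usual LS-paths of shape $d\lambda$. Cutting at integer times writes such a path uniquely as a sum $\pi_1+\dots+\pi_d$ of paths of degree one with $\min\supp\pi_k\geq\max\supp\pi_{k+1}$. Conversely, every such sum is an LS-path.

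\begin{definition}
A subset of $A$ is \textbf{standard} if it is the set of labels of a chain of non-terminal states. Let $\Gamma$ be the set of all $\ul a\in\Q^A$ with standard support whose $i$-th block is an LS-path for $\lambda_i$, for every $i$.
\end{definition}

Explicitly, a set is standard if it can be listed as $(i_1,\theta_1),\dots,(i_k,\theta_k)$ with $i_1\leq\dots\leq i_k$ so that there are $x_l\in\theta_l$ with
\[
x_1\leq u_{i_1},\qquad x_{l+1}\leq x_l*w_{i_l+1}*\dots*w_{i_{l+1}},\qquad v\leq x_k*w_{i_k+1}*\dots*w_m.
\]
For $\ul w=(\tau,e,\dots,e)$ this is the classical defining chain $\tau\geq x_1\geq\dots\geq x_k\geq v$.

An \emph{LS-tableau} is a sequence $(\pi_1,\dots,\pi_k)$ of LS-paths of degree one, its \emph{columns}, for weights $\lambda_{i_1},\dots,\lambda_{i_k}$ with $i_1\leq\dots\leq i_k$. It is \textbf{standard on $X$} if its directions, read in order, are the labels of a weakly decreasing sequence of states. By the cutting procedure,
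\begin{equation}\label{eq:bijection}
(\pi_1,\dots,\pi_k)\longmapsto\pi_1+\dots+\pi_k
\end{equation}
is a bijection from the standard LS-tableaux onto $\Gamma$.

Our geometry produces chains in $W$, and we need to project them to $W/W_\lambda$. The next lemma is a known property of the relation $\geq_s$ (compare \cite{LeSh}); we include a proof.

\begin{lemma}\label{lem:project}
If $y=xs_\beta\lessdot x$ and $s\langle\lambda,\beta^\vee\rangle\in\Z$, then $xW_\lambda\geq_syW_\lambda$.
\end{lemma}

\begin{proof}
The hypothesis says $s(x\lambda-y\lambda)\in\Z\Phi$. We use induction on $\ell(x)$. Choose a simple root $\alpha$ with $s_\alpha x<x$. If $y=s_\alpha x$, then the two cosets are equal or form an $s$-integral covering relation. Otherwise the lifting property gives $s_\alpha y<y$ and $s_\alpha y\lessdot s_\alpha x$. By induction there is an $s$-integral chain
\[
s_\alpha xW_\lambda=\kappa_0\gtrdot\dots\gtrdot\kappa_n=s_\alpha yW_\lambda.
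\]
Put $h_j=\langle\kappa_j\lambda,\alpha^\vee\rangle$ and $\kappa_j^+=\max(\kappa_j,s_\alpha\kappa_j)$. Then $h_n\geq0$, $\kappa_0^+=xW_\lambda$ and $\kappa_n^+=yW_\lambda$. All $sh_j$ are congruent modulo $\Z$. The lifting property also shows:
\begin{enumerate}[label=(\roman*)]
\item if $h_j,h_{j+1}>0$, then $\kappa_j^+\gtrdot\kappa_{j+1}^+$, and this relation is $s$-integral;
\item if $h_j\leq0<h_{j+1}$, then $\kappa_j=s_\alpha\kappa_{j+1}$, so $\kappa_j^+=\kappa_{j+1}^+$ and $sh_{j+1}\in\Z$.
\end{enumerate}
If the $sh_j$ are not integers, then $h_n>0$ and (ii) never occurs. So all $h_j$ are positive and (i) finishes the proof. If they are integers, then $\kappa_j^+\geq_s\kappa_j$ for all $j$. In the case $h_{j+1}\leq0$ this gives $\kappa_j^+\geq_s\kappa_{j+1}=\kappa_{j+1}^+$, and (i) and (ii) give $\kappa_j^+\geq_s\kappa_{j+1}^+$ in the other cases.
\end{proof}

\section{The quasi-valuation}\label{sec:qv}

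We fix a total order $\geq^t$ on $A$ which is \textbf{admissible}: it refines the Bruhat order on each block, and $\sigma\geq\rho$ implies $[\sigma]\geq^t[\rho]$. For instance, one may take any refinement of the Bruhat orders in which earlier blocks are larger. We order $\Q^A$ lexicographically, so that the $\geq^t$-largest label at which two vectors differ decides.

A \emph{quasi-valuation} is a map $\V\colon R\to\Q^A\cup\{\infty\}$ which is infinite exactly at $0$, invariant under non-zero scalars, and satisfies
\[
\V(g+h)\geq\min(\V(g),\V(h)),\qquad \V(gh)\geq\V(g)+\V(h).
\]
It has \emph{at most one-dimensional leaves} if $\V(g)=\V(h)\neq\infty$ implies $\V(g-ch)>\V(g)$ for some $c\in\K$.

Let $\sigma=(i,x)$ be non-terminal and let $g\in R_\sigma$ be non-zero and homogeneous of degree $\ul d$. We define
\[
\ord_\sigma(g)=\max\{s\in\Q\mid s\leq d_i,\ \dv g\geq s\dv f_\sigma\}.
\]
This is the minimum of $d_i$ and the numbers $\nu_{\sigma,\rho}(g)/b_{\sigma,\rho}$ with $b_{\sigma,\rho}>0$. By normality of $Z_\sigma$ we have $g^N/f_\sigma^{Ns}\in R_\sigma$ whenever $0\leq s\leq\ord_\sigma(g)$ and $Ns\in\Z$. Lemma~\ref{lem:geometry} implies
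\begin{equation}\label{eq:vanish}
\ord_\sigma(g)>0\quad\Longleftrightarrow\quad g|_\rho=0\text{ for all }\rho\lhd\sigma.
\end{equation}

\begin{definition}\label{def:V}
Put $\V_\sigma(0)=\infty$ for all states, and $\V_\sigma(c)=0$ for $\sigma$ terminal and $c\in\K^\times$. For $\sigma$ and $g$ as above, let $s=\ord_\sigma(g)$, choose $N\geq1$ with $Ns\in\Z$, and put
\[
\V_\sigma(g)=s\,e_{[\sigma]}+\frac1N\min_{\rho\lhd\sigma}\V_\rho\Big(\frac{g^N}{f_\sigma^{Ns}}\Big|_\rho\Big).
\]
\end{definition}

The quotient has order zero, so the minimum is finite by \eqref{eq:vanish}. Induction on $\sigma$ shows that the value does not depend on $N$, and that
\begin{equation}\label{eq:homog}
\V_\sigma(g^k)=k\V_\sigma(g),\qquad\V_\sigma(f_\sigma g)=e_{[\sigma]}+\V_\sigma(g).
\end{equation}
It also shows that $\V_\sigma(g)$ has non-negative entries, that its $j$-th block has sum $d_j$, and that its support is the set of labels of a chain of states $\leq\sigma$. In particular no label $>^t[\sigma]$ occurs, and the entry at $[\sigma]$ is $\ord_\sigma(g)$.

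By \eqref{eq:homog} we can often pass to a power of $g$ and divide by a power of $f_\sigma$ in order to assume $\ord_\sigma(g)=0$. We call this \emph{normalizing} $g$. For normalized $g$ we have $\V_\sigma(g)=\min_{\rho\lhd\sigma}\V_\rho(g|_\rho)$.

\begin{lemma}\label{lem:basic}
Let $g,h\in R_\sigma$ be homogeneous.
\begin{enumerate}
\item $\V_\rho(g|_\rho)\geq\V_\sigma(g)$ for all $\rho\leq\sigma$.
\item $\V_\sigma(gh)\geq\V_\sigma(g)+\V_\sigma(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is non-terminal and that all sections involved are non-zero.

(a) If $\rho\lhd\sigma$, then $\ord_\sigma(g)=0$ by \eqref{eq:vanish}, and the claim holds by definition. If $[\rho]=[\sigma]$, we may normalize $g$. When $\ord_\rho(g|_\rho)>0$, the entry at $[\sigma]$ decides. Otherwise $\V_\rho(g|_\rho)$ is a minimum over some of the terms whose minimum is $\V_\sigma(g)$.

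(b) Normalize $g$ and $h$, using a common power. When $\ord_\sigma(gh)>0$, the entry at $[\sigma]$ decides. Otherwise $\V_\sigma(gh)=\V_\rho(g|_\rho\,h|_\rho)$ for some $\rho\lhd\sigma$, and we apply induction and (a).
\end{proof}

The next lemma is our substitute for the axiom (S2). It says that a stratum realizing the minimum can be read off from the value alone.

\begin{lemma}\label{lem:greedy}
Let $\sigma=(i,x)$ and let $g\neq0$ be of degree $\ul d$ with $\ord_\sigma(g)=0$.
\begin{enumerate}
\item If $d_i=0$, then $\V_\sigma(g)=\V_{\sigma^+}(g)$.
\item If $d_i>0$, then the largest label in $\supp\V_\sigma(g)$ has the form $(i,\theta)$. Moreover $\rho=(i,x_\theta)$ is a state with $\rho\lhd\sigma$, and $\V_\sigma(g)=\V_\rho(g|_\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the definition repeatedly, as long as the state stays in block $i$ and the order of the restriction of $g$ is zero. We arrive at $\rho'\lhd\sigma$ with $\V_\sigma(g)=\V_{\rho'}(g|_{\rho'})$, where either $\rho'\leq\sigma^+$, or $\rho'=(i,y)$ and $\ord_{\rho'}(g|_{\rho'})>0$. The first case occurs for $d_i=0$, and then we put $\rho=\sigma^+$. The second occurs for $d_i>0$. Then $\theta=yW_i$, and $y\leq x_\theta\leq x$ by (F4), so $\rho=(i,x_\theta)$ is a state. In both cases $\rho'\leq\rho\leq\sigma$, and Lemma~\ref{lem:basic}\,(a) gives
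\[
\V_\sigma(g)\leq\V_\rho(g|_\rho)\leq\V_{\rho'}(g|_{\rho'})=\V_\sigma(g).\qedhere
\]
\end{proof}

Taking powers destroys linearity, and we now restore it. For rational $s\in[0,d_i]$ let $M_\sigma(\ul d,s)$ be the vector space consisting of $0$ and all $g\in R_\sigma$ of degree $\ul d$ with $\ord_\sigma(g)\geq s$.

\begin{lemma}\label{lem:root}
For states $\rho=(i,y)\leq\sigma=(i,x)$ there is a linear map $r_\rho\colon M_\sigma(\ul d,s)\to M_\rho(\ul d,s)$ with
\[
\frac{r_\rho(g)^N}{f_\rho^{Ns}}=\frac{g^N}{f_\sigma^{Ns}}\Big|_\rho\qquad\text{whenever }Ns\in\Z.
\]
If $r_\rho\neq0$, then $xW_i\geq_syW_i$.
\end{lemma}

\begin{proof}
Every element between $y$ and $x$ gives a state. By composing along a saturated chain we may assume $y\lessdot x$. Let $b=b_{\sigma,\rho}$. Each $g\in M_\sigma(\ul d,s)$ has $\nu_{\sigma,\rho}(g)\geq sb$. If $sb\notin\Z$, this inequality is strict, the right hand side above is zero, and we take $r_\rho=0$.

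If $sb\in\Z$, then $xW_i\geq_syW_i$ by Lemma~\ref{lem:project}. With $t$ as in Lemma~\ref{lem:geometry}\,(b), let $r_\rho(g)$ be the restriction of $g/t^{sb}$ to $Z_\rho$. It is a rational section of $\LL(\ul d)$ which depends linearly on $g$, and
\[
r_\rho(g)^N=\frac{g^N}{f_\sigma^{Ns}}\Big|_\rho\cdot\Big(\frac{f_\sigma}{t^b}\Big|_\rho\Big)^{Ns}=\frac{g^N}{f_\sigma^{Ns}}\Big|_\rho\cdot f_\rho^{Ns}.
\]
Since $Z_\rho$ is normal, $r_\rho(g)$ is regular and lies in $M_\rho(\ul d,s)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $g,h\in R_\sigma$ be non-zero of degree $\ul d$, with $\V_\sigma(h)\geq\V_\sigma(g)$.
\begin{enumerate}
\item $\V_\sigma(g+h)\geq\V_\sigma(g)$.
\item If $\V_\sigma(h)=\V_\sigma(g)$, then $\V_\sigma(g-ch)>\V_\sigma(g)$ for some $c\in\K^\times$.
\item $\V_\sigma(g)\in\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\sigma=(i,x)$; terminal states are trivial. Put $s=\ord_\sigma(g)$, so that $g,h\in M=M_\sigma(\ul d,s)$. If $s=d_i$, then $M=f_\sigma^{d_i}M'$ for a component $M'$ of $R_{\sigma^+}$. All claims then follow from \eqref{eq:homog}, Lemma~\ref{lem:greedy}\,(a) and induction; recall that the support of $\V_\sigma(g)$ is always standard.

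Let $s<d_i$. For $q\in M$ and $\rho=(i,y)\lhd\sigma$ put
\[
\mathcal U_\rho(q)=\V_\rho(r_\rho q)+s(e_{[\sigma]}-e_{[\rho]})=s\,e_{[\sigma]}+\frac1N\V_\rho\Big(\frac{q^N}{f_\sigma^{Ns}}\Big|_\rho\Big).
\]
There are two cases. If $q=0$ or $\ord_\sigma(q)>s$, then $\V_\sigma(q)>\V_\sigma(g)$ and all $\mathcal U_\rho(q)$ are infinite. If $\ord_\sigma(q)=s$, then $\V_\sigma(q)=\min_\rho\mathcal U_\rho(q)$. By Lemma~\ref{lem:greedy}\,(b) this minimum is attained at $\rho=(i,x_\theta)$, where $(i,\theta)$ is the largest label in the support of $\V_\sigma(q)-se_{[\sigma]}$.

(a) By induction and linearity of $r_\rho$, we have $\mathcal U_\rho(g+h)\geq\min(\mathcal U_\rho(g),\mathcal U_\rho(h))\geq\V_\sigma(g)$ for every $\rho$.

(b) Let $\rho=(i,x_\theta)$ be the state determined by $\ul a=\V_\sigma(g)$. Then $\mathcal U_\rho(g)=\mathcal U_\rho(h)=\ul a$, and induction gives $c$ with $\mathcal U_\rho(g-ch)>\ul a$. By (a), $\V_\sigma(g-ch)\geq\ul a$. Equality would imply $\mathcal U_\rho(g-ch)=\ul a$, since $\rho$ depends only on $\ul a$.

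(c) With the same $\rho$ we have $\V_\sigma(g)=\V_\rho(r_\rho g)+s(e_{[\sigma]}-e_{[\rho]})$. By induction, the $i$-th block of $\V_\rho(r_\rho g)$ is an LS-path. Its initial direction is $\theta$, with a coefficient greater than $s$. The $i$-th block of $\V_\sigma(g)$ arises from it by changing the direction on $[0,s]$ to $xW_i$. Since $r_\rho g\neq0$, we have $xW_i\geq_s\theta$, so this is again an LS-path. The other blocks are unchanged.
\end{proof}

For $g\in R$ let $\V(g)$ be the minimum of $\V_{\sigma_{\max}}$ over the homogeneous components of $g$. Components of different degrees have different values. Hence we have shown:

\begin{corollary}\label{cor:upper}
The map $\V$ is a quasi-valuation on $R$ with at most one-dimensional leaves, and $\V(R\setminus\{0\})\subseteq\Gamma$.
\end{corollary}

\section{The fan of monoids and standard monomial theory}\label{sec:fan}

For $x\leq u_j$ we apply the construction to the data $m=1$, $w_1=x$, $v=e$ and the weight $\lambda_j$, with the order $\geq^t$ on the $j$-th block. This gives a quasi-valuation $\V^j_x$ on $\bigoplus_dH^0(X_x,\LL_{d\lambda_j})$. We abbreviate $\V^j=\V^j_{u_j}$.

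By Corollary~\ref{cor:upper}, the values of $\V^j$ in degree $d$ are LS-paths of degree $d$ with initial direction at most $u_jW_j$, and their number is $\dim H^0(X_{u_j},\LL_{d\lambda_j})$. So by (F1) all these paths are values. For each such path $\pi$ of degree one we choose
\[
g_\pi\in V(\lambda_j)_{u_j}^*\quad\text{with}\quad\V^j(g_\pi)=\pi,
\]
and we regard it as an element of $R$ via $\pr_j^*$. For $\ul n\in\N_0^A$ we write $p^{\ul n}=\prod_\xi p_\xi^{n_\xi}$.

\begin{lemma}\label{lem:pullback}
\leavevmode
\begin{enumerate}
\item $\V(\pr_j^*g)\geq\V^j(g)$ for all $g\in H^0(X_{u_j},\LL_{d\lambda_j})$.
\item $\V(p^{\ul n})\geq\ul n$ for all $\ul n\in\N_0^A$, with equality if $\supp\ul n$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $d>0$. Lemma~\ref{lem:greedy}\,(a) gives $\V(\pr_j^*g)=\V_{(j,u_j)}(\pr_j^*g)$. We show $\V_\sigma(\pr_j^*g)\geq\V^j_x(g)$ for all states $\sigma=(j,x)$ and all sections $g$ on $X_x$ with $\pr_j^*g\neq0$, by induction on $x$. Normalize $g$ on $X_x$; the case that its degree drops to zero is trivial. If $\ord_\sigma(\pr_j^*g)>0$, the entry at $[\sigma]$ decides. Otherwise there is $\rho=(j,y)\lhd\sigma$ with
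\[
\V_\sigma(\pr_j^*g)=\V_\rho(\pr_j^*(g|_{X_y}))\geq\V^j_y(g|_{X_y})\geq\V^j_x(g),
\]
by induction and Lemma~\ref{lem:basic}\,(a).

(b) We have $\V^j_x(p_\theta)\geq e_\theta$ by induction on $x$. Indeed, the value is infinite unless $\theta\leq xW_j$, and it is $e_\theta$ if $\theta=xW_j$. If $\theta<xW_j$, then either it has a positive entry at $xW_j$, or it is a value of $p_\theta$ on a smaller Schubert variety. Now (a) and Lemma~\ref{lem:basic}\,(b) give $\V(p^{\ul n})\geq\ul n$.

Let $\supp\ul n$ consist of the distinct labels of $\sigma_1>\dots>\sigma_k$, and let $n_1$ be the entry at $[\sigma_1]$. By Lemma~\ref{lem:basic}\,(a) and \eqref{eq:homog},
\[
\V(p^{\ul n})\leq\V_{\sigma_1}(p^{\ul n}|_{\sigma_1})=n_1e_{[\sigma_1]}+\V_{\sigma_1}(p^{\ul n-n_1e_{[\sigma_1]}}|_{\sigma_1}).
\]
Continuing with $\sigma_2,\dots,\sigma_k$ yields $\V(p^{\ul n})\leq\ul n$.
\end{proof}

The product of the $g_\pi$ over the columns of a standard LS-tableau is called a \emph{standard monomial}. For a standard set $F$ let $\Gamma_F=\Gamma\cap\Q^F$. Let $\gr_\V R=\bigoplus_{\ul a}R_{\geq\ul a}/R_{>\ul a}$ be the graded algebra of the filtration defined by $\V$.

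\begin{theorem}\label{thm:main}
Let $G$, $\K$, $\ul w$, $v\leq u_m$, $\lambda_1,\dots,\lambda_m$ and the admissible order $\geq^t$ be arbitrary.
\begin{enumerate}
\item The quasi-valuation $\V$ has at most one-dimensional leaves and $\V(R\setminus\{0\})=\Gamma$. So its values do not depend on $\geq^t$, and \eqref{eq:bijection} identifies them with the LS-tableaux standard on $X$.
\item We have $\V(g_{\pi_1}\cdots g_{\pi_k})\geq\pi_1+\dots+\pi_k$, with equality if and only if the sum has standard support.
\item The standard monomials form a basis of $R$. In particular $\K[X]=R$, and this ring is normal.
\item Each $\Gamma_F$ is a finitely generated monoid with $\Gamma_F=\Z\Gamma_F\cap\Q^F_{\geq0}$. The scheme $\Spec\gr_\V R$ is the reduced union of the normal toric varieties $\Spec\K[\Gamma_F]$ over the maximal standard sets $F$. It is a flat degeneration of the multicone $\hat X=\Spec R$.
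\end{enumerate}
\end{theorem}

\begin{proof}
(b) The inequality follows from Lemma~\ref{lem:pullback}\,(a). Put $\ul a=\sum\pi_l$. If $\supp\ul a$ is not standard, the inequality is strict, since $\ul a\notin\Gamma$. Suppose it is standard, and choose $N$ such that all $N\pi_l$ are integral. Let $\pi_l$ belong to the block $j$. The minimal coset representatives of its directions form a chain below $u_j$, so Lemma~\ref{lem:pullback}\,(b) applied to $\V^j$ gives $\V^j(p^{N\pi_l})=N\pi_l$. As the leaves of $\V^j$ are at most one-dimensional,
\[
g_{\pi_l}^N=c_l\,p^{N\pi_l}+h_l\qquad\text{with }c_l\in\K^\times\text{ and }\V^j(h_l)>N\pi_l.
\]
We pull these equations back to $R$ and multiply them. By Lemma~\ref{lem:pullback} we get
\[
(g_{\pi_1}\cdots g_{\pi_k})^N=c\,p^{N\ul a}+h\qquad\text{with }c\in\K^\times\text{ and }\V(h)>N\ul a=\V(p^{N\ul a}).
\]
So the left hand side has the value $N\ul a$, and \eqref{eq:homog} proves the claim.

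(a) and (c). By (b), the standard monomials take every value in $\Gamma$ exactly once. With Corollary~\ref{cor:upper} this proves (a). Since the leaves are at most one-dimensional and each degree contains only finitely many values, the standard monomials form a basis. They lie in $\K[X]$.

(d) By (b), the product of the leaves at $\ul a$ and $\ul b$ is the leaf at $\ul a+\ul b$ if $\supp\ul a\cup\supp\ul b$ is standard, and it is zero otherwise. So $\Gamma_F$ is a monoid, and it contains $\N_0^F$.

Let $\ul a=\ul b-\ul c\in\Q_{\geq0}^F$ with $\ul b,\ul c\in\Gamma_F$, and let $N\ul c$ be integral. Then
\[
\ul a+N\ul c+\sum_{\xi\in F}e_\xi=\ul b+(N-1)\ul c+\sum_{\xi\in F}e_\xi
\]
lies in $\Gamma_F$, has support $F$ and is congruent to $\ul a$ modulo $\Z^F$. Since $\geq_s$ is transitive and depends only on $s$ modulo $\Z$, the blocks of $\ul a$ are LS-paths. Thus $\Gamma_F=\Z\Gamma_F\cap\Q^F_{\geq0}$. The denominators in $\Gamma_F$ are bounded, as $A$ is finite, so $\Gamma_F$ is finitely generated by Gordan's lemma.

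The leaves outside $\Gamma_F$ span an ideal of $\gr_\V R$. The quotient is a $\Gamma_F$-graded domain with one-dimensional components, hence isomorphic to $\K[\Gamma_F]$, because $\K$ is algebraically closed. These ideals intersect in zero as $F$ runs over the maximal standard sets. Finally, the classes of the $g_\pi$ with $\pi\in\Gamma$ generate $\gr_\V R$. So this algebra is defined by the initial ideal of the relations among these $g_\pi$ for the weights $\pi$, and the Gr\"obner degeneration to this ideal is the required flat family (see \cite{KM}).
\end{proof}

The quasi-valuation depends only on the embedded variety $X$ and the order $\geq^t$, because it has the following universal property.

\begin{proposition}\label{prop:minimal}
Let $\mathcal W\colon R\to\Q^A\cup\{\infty\}$ satisfy the axioms of a quasi-valuation, except that it may be infinite at non-zero elements. Suppose that $\mathcal W(g^N)=N\mathcal W(g)$ for homogeneous $g$ and that $\mathcal W(p_\xi)\geq e_\xi$ for all $\xi\in A$. Then $\mathcal W\geq\V$.
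\end{proposition}

\begin{proof}
Let $\delta$ be the minimum of $\mathcal W(g_\pi)-\pi$ over the $\pi\in\Gamma$ of total degree one. A standard monomial with $k$ factors and value $\ul a$ has $\mathcal W$-value at least $\ul a+k\delta$. So it suffices to show $\delta\geq0$. Suppose that $\delta<0$ is attained at $\pi$. For suitable $N$ and $c$, the element $g_\pi^N-cp^{N\pi}$ is a linear combination of standard monomials with $N$ factors and values greater than $N\pi$. These monomials, and also $p^{N\pi}$, have $\mathcal W$-values greater than $N(\pi+\delta)$. This contradicts $\mathcal W(g_\pi^N)=N(\pi+\delta)$.
\end{proof}

\section{Comparison with Seshadri stratifications}\label{sec:seshadri}

\subsection{Flags of strata}

The results above apply to the data of each non-terminal state $\sigma$. Restriction of sections between Schubert varieties is surjective by (F1), so Theorem~\ref{thm:main}\,(c) shows that $R\to R_\sigma$ is surjective. Hence $\hat X_\sigma=\Spec R_\sigma$ is a normal closed subvariety of $\hat X$; for terminal states it is the origin. By \eqref{eq:vanish},
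\begin{equation}\label{eq:S3}
\{f_\sigma=0\}\cap\hat X_\sigma=\bigcup_{\rho\lhd\sigma}\hat X_\rho.
\end{equation}
A \textbf{flag} is a sequence $\mathfrak C=(\sigma_0,\dots,\sigma_n)$ from $\sigma_0=\sigma_{\max}$ to a terminal state, such that $\sigma_{k+1}\lhd\sigma_k$ and $\hat X_{\sigma_{k+1}}$ is an irreducible component of \eqref{eq:S3} for $\sigma=\sigma_k$. Flags play the role of the maximal chains of a Seshadri stratification. Their members are normal, each is a divisor in the previous one, and \eqref{eq:S3} is the analogue of the axiom (S3). But different strata may have the same extremal function.

Let $\nu$ be the vanishing multiplicity along $\hat X_{\sigma_1}\subseteq\hat X_{\sigma_0}$, let $b=\nu(f_{\sigma_0})$ and $\mathfrak C'=(\sigma_1,\dots,\sigma_n)$. For a non-zero rational function $g$ we define recursively
\[
\V_{\mathfrak C}(g)=\frac{\nu(g)}{b}\,e_{[\sigma_0]}+\frac1b\,\V_{\mathfrak C'}\Big(\frac{g^b}{f_{\sigma_0}^{\nu(g)}}\Big|_{\hat X_{\sigma_1}}\Big),
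\]
with the value $0$ on a point. This is the valuation of \cite{CFL1,Mu1}, except that its coordinates are indexed by labels.

\begin{theorem}\label{thm:flags}
For all homogeneous $g\in R\setminus\{0\}$ we have $\V(g)=\min_{\mathfrak C}\V_{\mathfrak C}(g)$, where $\mathfrak C$ runs over all flags.
\end{theorem}

\begin{proof}
We prove this for $\V_\sigma$ and flags starting at $\sigma$, by induction on $\sigma$. Both sides satisfy \eqref{eq:homog}, so we may assume $\ord_\sigma(g)=0$. Then $g$ does not vanish identically on \eqref{eq:S3}. The flags with $\nu(g)>0$ have a positive entry at $[\sigma]$ and can be discarded. By induction, the right hand side is therefore the minimum of $\V_\rho(g|_\rho)$ over those $\rho\lhd\sigma$ for which $\hat X_\rho$ is a component of \eqref{eq:S3}.

For any $\rho'\lhd\sigma$, the variety $\hat X_{\rho'}$ lies in such a component $\hat X_\rho$. Restriction to $\hat X_{\rho'}$ followed by $\V_{\rho'}$ is a map on $R_\rho$ as in Proposition~\ref{prop:minimal}. Hence $\V_{\rho'}(g|_{\rho'})\geq\V_\rho(g|_\rho)$, and the minimum is $\V_\sigma(g)$.
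\end{proof}

\begin{example}
Take $G=\mathrm{SL}_3(\K)$, $\ul w=(312,e)$, $v=e$ and the weights $(\omega_1,\omega_2)$. This is the example by which \cite{Mu1} shows that its stratification does not extend to Schubert varieties. The ring $R$ is generated by $p_1,p_2,p_3,p_{12},p_{13}$ with the relation $p_2p_{13}=p_3p_{12}$, for a suitable choice of signs. There are two flags of subvarieties, with the labels $(3,2,1,12)$ and $(3,1,13,12)$. The function $p_1$ is extremal both on $\hat X_{(1,123)}$ and on $\hat X_{(1,132)}$. The values of $\V$ are the exponents of the monomials not divisible by $p_2p_{13}$.
\end{example}

\begin{remark}\label{rem:compare}
For $G=\mathrm{SL}_n(\K)$, $\ul w=(w_0,e,\dots,e)$, $v=e$ and the weights $\omega_{k_1},\dots,\omega_{k_m}$ with $k_1<\dots<k_m$, the flags are the maximal chains of the stratification in \cite{Mu1}, and every linearization of its poset is admissible. Theorems~\ref{thm:main} and~\ref{thm:flags} thus contain the main theorem of \cite{Mu1}. In the same way, $\V^j$ is the quasi-valuation of \cite{CFL2}. It is shown there that Littelmann's path vectors \cite{Li98} are a possible choice for the $g_\pi$. With this choice, Theorem~\ref{thm:main}\,(c) gives the classical standard monomial basis on Schubert varieties.
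\end{remark}

\subsection{Seshadri stratifications do not suffice}

In the standard monomial theory of a normal Seshadri stratification, the generators correspond to the indecomposable values. A monomial is standard if its factors can be arranged so that the values satisfy $\min\supp\ul a^k\geq\max\supp\ul a^{k+1}$ \cite[Section~15]{CFL1}. This relation between values is transitive. Therefore \emph{a monomial is standard as soon as all its quadratic divisors are}.

\begin{theorem}\label{thm:no}
Let $G$ be simple of type $\texttt{D}_n$, $n\geq4$, or $\texttt{E}_n$. Let $X=G/B$ and let $\lambda_1,\dots,\lambda_n$ be the fundamental weights in any order. Then there is a non-standard set of three labels all of whose two-element subsets are standard. Consequently, the standard monomials of Theorem~\ref{thm:main} are not those of any normal Seshadri stratification on $X$.
\end{theorem}

\begin{proof}
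Here $\ul w=(w_0,e,\dots,e)$ and $v=e$. Among the three neighbours of the branch node, two precede it in the given order or two follow it. Together with the branch node they generate a parabolic subgroup $W'\cong S_4$. After numbering these nodes suitably, the corresponding weights appear in the order $(\omega_2,\omega_3,\omega_1)$ or $(\omega_1,\omega_3,\omega_2)$.

In the first case we take the cosets of the elements of $W'$ whose first two, three and one letters form the sets $13$, $124$ and $3$, respectively. This tableau of type $\texttt{A}_3$ is from \cite{Mu2}. The three pairs have the defining chains
\[
3142\geq1243,\qquad4213\geq3124,\qquad3142\geq3124.
\]
A defining chain $x_1\geq x_2\geq x_3$ in $W'$ for the triple would satisfy $3142\geq x_1$ and $x_3\geq3124$. Then $x_2\in\{3124,3142\}$, and neither element begins with the letters $1,2,4$. In the second case we multiply the cosets from the left by the longest element of $W'$, which reverses the Bruhat order on $W'$.

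It remains to turn a defining chain in $W$ into one in $W'$. Let $\kappa(x)$ be the Demazure product of the letters from $W'$ in a reduced word for $x$. It is the greatest element of $W'$ below $x$, so $\kappa$ is well defined and monotone. Each of our cosets has its minimal representative $z$ in $W'$. If $x=zz'$ with $z'\in W_{\omega_i}$, then $\kappa(x)=z\kappa(z')$ lies in the same coset. So $\kappa$ maps defining chains to defining chains.

The product of the three corresponding generators is thus non-standard, while all its quadratic divisors are standard.
\end{proof}

\section{Index posets}\label{sec:index}

Finally we allow other column shapes. Let $\ul w=(\tau,e,\dots,e)$, so that $X$ is a Schubert variety or a projected Richardson variety. Let $\varepsilon_1,\dots,\varepsilon_n\in\N_0^m\setminus\{0\}$ generate the monoid $\N_0^m$, and put $\mu_k=\sum_i\varepsilon_{k,i}\lambda_i$. For $\ul d\in\N_0^m$ let $c(\ul d)$ be the lexicographically largest $\ul c\in\N_0^n$ with $\sum_kc_k\varepsilon_k=\ul d$.

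\begin{theorem}\label{thm:shapes}
There is a quasi-valuation on $\K[X]$ with at most one-dimensional leaves whose values in degree $\ul d$ correspond bijectively to the standard LS-tableaux for $\mu_1,\dots,\mu_n$ having $c(\ul d)_k$ columns of shape $\mu_k$ for each $k$.
\end{theorem}

\begin{proof}
Let $R'$ and $\V'$ be the ring and the quasi-valuation for $\tau$, $v$ and $\mu_1,\dots,\mu_n$, with an order in which earlier blocks are larger. If $\sum c_k\varepsilon_k=\ul d$, then $R'_{\ul c}$ and $R_{\ul d}$ are the same space of sections on $Z(\tau;v)$. We write $\V'(g,\ul c)$ for the value of $g\in R_{\ul d}$ as an element of $R'_{\ul c}$. We assign to $g$ the value $\V'(g,c(\ul d))$, and to an inhomogeneous element the minimum over its components. By Theorem~\ref{thm:main}, only the inequality for products needs proof. Since $c(\ul d+\ul d')\geq c(\ul d)+c(\ul d')$, it follows from the claim that
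\[
\V'(g,\ul c)\leq\V'(g,\ul c')
\]
whenever $\ul c\leq\ul c'$ lexicographically and both tuples give the same line bundle.

We prove this for all $\V'_\sigma$, by induction on $\sigma=(k,x)$. As $c_k\leq c_k'$, the order of $g$ in degree $\ul c$ is at most its order in degree $\ul c'$. If it is smaller, we are done. Otherwise we normalize, so that both orders are zero. If $c_k=c_k'=0$, we pass to $\sigma^+$. If $0=c_k<c_k'$, then only $\V'_\sigma(g,\ul c')$ has a non-zero $k$-th block, so it is the larger value. If $c_k>0$, both values are minima over the same states $(k,y)\lhd\sigma$, and induction applies.
\end{proof}

Now let $\mathcal I$ be a graded poset of length $m-1$ consisting of non-empty subsets of $\{1,\dots,m\}$. As in \cite{Mu1}, put $\ul I=I$ if $I$ is minimal, and otherwise let $\ul I$ be the union of the sets $I\setminus J$ over all $J$ covered by $I$. Put $\varepsilon_I=\sum_{i\in\ul I}e_i$ and $\lambda_I=\sum_{i\in\ul I}\lambda_i$. Following \cite{Mu2}, we assume
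\begin{equation}\label{eq:index}
\ul J\subseteq I\ \Longrightarrow\ J\subseteq I\qquad\text{for all }I,J\in\mathcal I.
\end{equation}
An LS-tableau is \emph{of type $(\ul\lambda,\mathcal I)$} if its columns have shapes $\lambda_{I_1},\dots,\lambda_{I_k}$ with $I_1\supseteq\dots\supseteq I_k$ in $\mathcal I$. It is standard if it has a defining chain between $\tau$ and $v$.

\begin{corollary}\label{cor:index}
The standard LS-tableaux of type $(\ul\lambda,\mathcal I)$ are the values of a quasi-valuation with at most one-dimensional leaves on $\K[X]$, whether or not $\mathcal I$ is $\tau$-standard.
\end{corollary}

\begin{proof}
List the $\varepsilon_I$ so that larger sets come first. By Theorem~\ref{thm:shapes} it suffices to show that every $\ul d$ has an expression $\sum c_I\varepsilon_I$ supported on a chain, and that any such expression is the lexicographically largest one.

Suppose that $\ul d\neq0$ is supported in $I\in\mathcal I$; at the start we take $I=\{1,\dots,m\}$. If $\ul I\subseteq\supp\ul d$, we subtract $\varepsilon_I$. Otherwise $\ul d$ is supported in a set covered by $I$, to which we pass. Iterating gives an expression supported on a chain.

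Now let $I$ be the largest set occurring in an expression supported on a chain. Then $\supp\ul d\subseteq I$. By \eqref{eq:index}, only sets $J\subseteq I$ occur in any expression of $\ul d$. The remainder $\ul d-c_I\varepsilon_I$ is zero or supported in a smaller member of $\mathcal I$, which does not contain $\ul I$ by \eqref{eq:index}. So $c_I$ is as large as possible, and we conclude by induction on $\ul d$.
\end{proof}

\section*{List of notations}

\noindent
\begin{tabular}{@{}ll}
$u_i$ & Demazure product $w_1*\dots*w_i$\\
$x_\theta$ & greatest element of the coset $\theta$ below $x$\\
$[\sigma]$, $f_\sigma$ & label and extremal function of a state $\sigma$\\
$\rho\lhd\sigma$ & $\rho<\sigma$, and $\rho$ does not have the label $[\sigma]$\\
$\theta\geq_s\phi$ & existence of an $s$-integral chain from $\theta$ to $\phi$\\
$\Gamma$, $\Gamma_F$ & fan of monoids, and its monoid for a standard set $F$\\
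$\V_\sigma$, $\V^j$ & quasi-valuations on $R_\sigma$ and on $X_{u_j}$
\end{tabular}

\end{document}
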